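# A bounded number of stones cancels every finite advantage in infinite Hex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamkins and Leonessi proved that infinite Hex is a draw from the empty board and conjectured that it is a draw from every finite position. We prove this conjecture up to an absolute constant. There is a number $k$ such that, however many stones Red starts with, Blue can prevent a Red win if she may place $k$ stones on her first turn. Red may even start with an entire quadrant. We also show that Blue wins every truncated quadrant, and every truncated cone of angle less than $120^\circ$, with a handicap independent of the truncation. It follows that a bias of density zero suffices to cancel infinite advantages such as a complete red line. We prove corresponding results for $n$-for-$n$ play. The conjecture itself, which is the case $k=1$, remains open.

## 1. Introduction

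Identify the cells of the hexagonal board with the points of the lattice
$$\Lambda=\mathbb Z+\mathbb Z e^{i\pi/3}\subset\mathbb C=\mathbb R^2.$$
Two cells are adjacent when their distance is $1$. A *path* is a sequence of distinct cells in which consecutive cells are adjacent. A *ray* is a one-way infinite path. A *cone* is a closed sector of angle strictly between $0$ and $180^\circ$. Write
$$Q=\{(x,y):x\ge0,\ y\ge0\},\qquad D_r=\{w:|w|\le r\}.$$

In infinite Hex [HL], Red (he) and Blue (she) alternately place stones on empty cells. Red wins if the final position contains a two-way infinite red path along which both coordinates tend to $+\infty$ at one end and to $-\infty$ at the other. Blue's winning condition is the mirror image. In the *$n$-for-$n$ game* each player places $n$ stones per turn, so ordinary Hex is the case $n=1$.

We say that Blue *holds* if she has a strategy that prevents a Red win. Standard play lasts $\omega$ turns. Theorems A–D below also apply to transfinite play, whoever moves at limit stages.

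### Previous results

Hamkins and Leonessi proved the following. We use the numbering of the arXiv version of [HL].

* Infinite Hex is a draw from the empty board, by a mirroring strategy (Theorem 6). The same strategy answers an opening of $N$ red stones if Blue may reply with $N$ stones.
* They conjectured that every finite position is a draw (Conjecture 7, the *finite advantage conjecture*). They derived this from the unproved hypothesis that Blue, moving first, can connect the two sides of every truncated quadrant, or equivalently of arbitrarily large trapezoids (Theorems 8 and 11, Question 12).
* They proved the conjecture for a modified game in which the ends of a winning path must lie in cones strictly narrower than the quadrants (Theorem 13).

They also asked about positions containing infinite red lines (Question 14). They conjectured that the $n$-for-$n$ game is a draw, noting that mirroring fails there. Törmä [T] proved that the winning condition is arithmetic, so the standard game is determined from every position. I know of no further progress on the finite advantage conjecture.

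### New results

The main theorem replaces the $N$ stones needed for mirroring by a constant.

**Theorem A.** *For each $n\ge1$ there is an integer $k_n$ with the following property. In the $n$-for-$n$ game, from any position with finitely many red stones, Blue holds if she may place $k_n$ stones on her first turn. For $n=1$ the same is true whenever the red stones lie in a translate of $-Q$, even if they fill it.*

For $n=1$, Blue needs no additional stones if she may postpone moves once. She skips $k_1-1$ turns and then places $k_1$ stones together.

The second theorem establishes the truncated quadrant hypothesis up to a constant, and does so for wider angles.

**Theorem B.** *Let $C$ be a cone of angle less than $120^\circ$ with apex $0$. There is an integer $k$ such that, for every $r$, there is a finite set of cells $A\subset C\setminus D_r$ with the following property. Playing on the empty board $A$, opening with $k$ stones and then alternating single stones with Red, Blue can occupy a set that meets every ray in $C$ starting in $D_r$.*

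For $C=Q$, Blue thus cuts any finite corner off from infinity, as the truncated quadrant game requires, with a handicap independent of the corner. Since $A$ is finite, she does so within a trapezoid.

The next theorem involves no unspecified constant. Call $E\subset\mathbb N$ *ample* if, for every $\eta>0$, there are arbitrarily long intervals $I$ of integers with $|E\cap I|\ge|I|^{1-\eta}$. The primes are ample. So is any set containing arbitrarily long runs of consecutive integers, however widely the runs are spaced.

**Theorem C.** *Fix an ample set $E$ in advance. In the $n$-for-$n$ game, give Blue one extra stone on her $t$-th turn for each $t\in E$.*

1. *Blue holds from every position in which some translate of $Q$ and some translate of $-Q$ contain only finitely many red stones. If $n=1$, either one of these two quadrants suffices.*
2. *If $n=1$ and the initial position is finite, Blue can ensure that no cone of angle less than $120^\circ$ contains a red ray.*

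Part 1 covers a horizontal red line, a red line of negative slope, and horizontal and vertical red lines together. Taking $E=\mathbb N$ shows that, when the players place different fixed numbers of stones per turn, the player with fewer stones cannot force a win from any finite position.

Finally, with no compensation at all, Blue can defeat any prescribed rate of divergence. For a nondecreasing unbounded function $f:[0,\infty)\to[0,\infty)$, put
$$Q_f=\{(x,y)\in Q:\ x\ge f(y),\ y\ge f(x)\}.$$

**Theorem D.** *Fix such an $f$. In the $n$-for-$n$ game, from any position with finitely many red stones in some translate of $Q$, Blue can ensure that no translate of $Q_f$ contains a red ray.*

The case $n=1$, $f(t)=\sqrt t$ already implies Theorem 13 of [HL].

### Method and limits

The proofs of Theorems A–C rest on a dichotomy. Either every finite set can be cut off from infinity within a cone, or some fixed disc can escape to infinity within that cone. The first alternative helps Blue directly. The new observation is that the second helps her too: she occupies a copy of the disc and escapes from it in two directions across Red's route.

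We do not determine which alternative holds, so we obtain no numerical value for the constants. In particular, we do not prove the finite advantage conjecture itself, which says that $k_1=1$ suffices for finite positions.

The use of successive barriers comes from [HL], and the compactness step in Section 4 is a variant of their intrinsic locality theorem. Theorem D refines their argument with symmetric triangles. Section 6 uses a version of the box game of Chvátal and Erdős [CE], which Day and Falgas-Ravry [DF] applied to disjoint annuli in percolation games.

## 2. Preliminaries

Fix $n\ge1$. We regard paths as polygonal curves and use three elementary facts.

* **(P1)** Distinct lattice edges meet only at common endpoints. Hence two paths whose curves meet have a common cell.
* **(P2)** Two curves in a closed topological disc meet if their endpoints alternate around its boundary.
* **(P3)** The set $\Lambda\cap D_s$ is connected. Indeed, for a cell $w\ne0$, choose a unit lattice vector $u$ within $30^\circ$ of $w$. Then $|w-u|^2\le|w|^2-\sqrt3|w|+1<|w|^2$.

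Blue may *disregard* a blue stone, treating its cell as an empty cell on which Red happens never to play. If her strategy later asks for that cell, she already has it. We may therefore let her use fewer stones than she is allotted: she places the surplus anywhere and disregards it.

A *finite game* $G=(A,\mathcal F)$ consists of a finite board $A$ and a family $\mathcal F$ of subsets of $A$ that is closed under taking supersets. Its members are the *winning sets*. A builder and her opponent alternately claim at most $n$ unclaimed elements. Passing is allowed.

A position $(X,Y)$, in which the builder owns $X$ and the opponent owns $Y$, is *secure* if the builder, **with the opponent to move**, can force her set into $\mathcal F$ in finitely many turns. The game is *secure* if $(\varnothing,\varnothing)$ is secure. It has *handicap at most $k$* if $(H,\varnothing)$ is secure for some $H\subset A$ with $|H|\le k$.

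The *dual* $G^*$ has board $A$, and its winning sets are the sets that meet every member of $\mathcal F$. The *product* $G_1\times G_2$ is played on the disjoint union of the two boards, and the builder must obtain a winning set in both.

**Lemma 1.**

(a) *If $G$ is not secure, then $G^*$ has handicap at most $n$.*

(b) *If every member of $\mathcal F$ meets every member of $\mathcal F'$, then $(A,\mathcal F)$ and $(A,\mathcal F')$ are not both secure.*

(c) *Let $A'\subset A$, and suppose that $Z\cap A'\in\mathcal F'$ for all $Z\in\mathcal F$. If $(X,Y)$ is secure in $(A,\mathcal F)$, then $(X\cap A',Y\cap A')$ is secure in $(A',\mathcal F')$.*

(d) *If $n=1$, the product of two secure games is secure.*

*Proof.* (a) Consider strict play, in which each player must claim exactly $n$ elements, or all that remain. It ends with a partition of $A$. By backward induction, either the second player can force her set into $\mathcal F$, or the first player can prevent this. In the latter case the first player's final set meets every member of $\mathcal F$, because $\mathcal F$ is closed under supersets.

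A strategy for strict play also works against an opponent who may claim fewer elements. Its user maintains a fictitious strict play in which her set is her real set and the opponent's set contains his real set. After each of his real moves, she takes those new elements that he does not yet own fictitiously, pads them to a legal fictitious move, and answers according to the strategy. Her answer is legal in the real play.

Thus either $G$ is secure or the first player can force a winning set of $G^*$. In the latter case her first move is a handicap set.

(b) Let one player pass initially. Then play the two second-player strategies against each other. They produce disjoint members of $\mathcal F$ and $\mathcal F'$, which is impossible.

(c) The builder imagines the elements of $A\setminus A'$, on which the opponent makes no further moves.

(d) The builder answers in the factor where the opponent has just played. When he passes, she treats this as a pass in the first factor she has not yet won. The boards are finite, so eventually he always passes, and she wins both factors. ∎

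## 3. Barriers and the dichotomy

Let $C$ be a cone with apex $0$. For integers $r\ge1$ and $R\ge r+2$, put
$$A_C(r,R)=\{w\in\Lambda\cap C:\ r<|w|\le R\}.$$
A *crossing* is a path in this set from a cell with $|w|\le r+1$ to a cell with $|w|>R-1$. Let $G_C(r,R)$ be the game on $A_C(r,R)$ whose winning sets are those containing a crossing.

Every ray in $C$ starting in $D_r$ contains a crossing. To find one, take the ray's last visit to $D_r$, and follow the ray from the next cell until its modulus first exceeds $R-1$. Similarly, if $R'\ge R$, every crossing of $A_C(r,R')$ contains a crossing of $A_C(r,R)$.

A *system* $\mathcal C$ modelled on $C$ is

* a single cone $p+C$, if $n=1$;
* a pair of disjoint cones $p+C$ and $q-C$, if $n\ge2$.

Here $p,q\in\Lambda$. For $K\in\mathcal C$, let $K_r$ be the part of $K$ within distance $r$ of its apex. An *$r$-barrier for $K$* is a set of cells that meets every ray in $K$ starting in $K_r$. An *$r$-arena* is a finite game whose board consists of cells in $\bigcup_{K\in\mathcal C}(K\setminus K_r)$, and each of whose winning sets is an $r$-barrier for some $K\in\mathcal C$.

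**Observation 2.** *If Blue occupies winning sets of $r$-arenas for arbitrarily large $r$, then some $K\in\mathcal C$ never contains a red ray. If $C=Q$, Red does not win.*

Indeed, one member of $\mathcal C$ has blue $r$-barriers for arbitrarily large $r$. A winning red path has a tail in every translate of $Q$ and a tail in every translate of $-Q$.

**Lemma 3 (dichotomy).** *For each $C$ and $n$, at least one of the following holds.*

**(I)** *For every system modelled on $C$ and every integer $r\ge1$, there is an $r$-arena with handicap at most $n$.*

**(II)** *There is an integer $\rho\ge1$ such that $G_C(\rho,R)\times G_C(\rho,R)$ is secure for every $R\ge\rho+2$.*

*Proof.* Suppose (II) fails and fix $r$. Choose $R$ such that $G_C(r,R)\times G_C(r,R)$ is not secure.

If $n=1$, then $G_C(r,R)$ is not secure, by Lemma 1(d). Its dual has handicap at most $1$ by Lemma 1(a). Every winning set of the dual meets every crossing, so it is an $r$-barrier for $C$. Translate this game by $p$.

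If $n\ge2$, place the two factors in $p+C$ and $q-C$ using the lattice symmetries $w\mapsto p+w$ and $w\mapsto q-w$. The dual of their product has handicap at most $n$. A winning set of this dual meets all crossings in at least one factor, since otherwise it would miss the union of a crossing from each. It is therefore an $r$-barrier for one of the two cones. ∎

Define $k(C,n)=n$ if (I) holds. Otherwise fix $\rho$ as in (II) and define
$$k(C,n)=\max\{n,\ |\Lambda\cap D_{\rho+1}|\}.$$

## 4. Proof of Theorem A

Take $k_n=k(Q,n)$. We may assume that Blue is to move, since one Red turn preserves the hypotheses.

### Case (I)

Use the system $\{Q\}$ if $n=1$ and $\{Q,-1-Q\}$ if $n\ge2$. At every finite time its cones contain only finitely many red stones.

Blue chooses $r$ so large that an $r$-arena contains no red stone. She occupies its handicap set in one ordinary turn and then wins it in finitely many turns. She repeats this with increasing $r$. By Observation 2, Red does not win, even if play continues beyond time $\omega$.

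### Case (II)

All red stones lie in a translate of $-Q$. After a lattice translation, we may assume that both coordinates of every red stone are less than $-\rho-1$. There are then no red stones in
$$H=\Lambda\cap D_{\rho+1},\qquad Q^+=\{x\le0,\ y\ge0\},\qquad Q^-=\{x\ge0,\ y\le0\}.$$
On her first turn Blue occupies $H$. She disregards these stones, and any initial blue stones, in the strategy that follows.

The reflections $w\mapsto-\bar w$ and $w\mapsto\bar w$ preserve $\Lambda$ and carry $Q$ to $Q^+$ and $Q^-$. Let $\Gamma_R$ be the product of the two corresponding copies of $G_Q(\rho,R)$, and let $B_R$ be its board. Call a position *good* if its restriction to $B_R$ is secure in $\Gamma_R$ for every $R\ge\rho+2$. By (II), the position after Blue's first turn is good.

**Blue can restore goodness after every Red turn.** Suppose Red moves from a good position. For each $R$ there is a reply $T_R\subset B_R$, of size at most $n$, that makes the restriction to $B_R$ secure again.

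Each $B_R$ is finite. A diagonal argument therefore gives a sequence $R_j\to\infty$ and a set $T\subset\bigcup_R B_R$ such that, for each fixed $R$,
$$T_{R_j}\cap B_R=T\cap B_R\quad\text{for all large }j.$$
Every finite subset of $T$ lies in some $T_{R_j}$. Hence $|T|\le n$ and $T$ is a legal reply. For $R_j\ge R$, winning sets of $\Gamma_{R_j}$ restrict to winning sets of $\Gamma_R$. By Lemma 1(c), the reply $T$ makes the restriction to every $B_R$ secure.

**Goodness persists at limit stages.** Before a limit stage, the restriction to the finite set $B_R$ is eventually constant. It therefore agrees with the restriction of a good position reached after one of Blue's turns. If Blue is to move at a limit stage, she passes. If the board fills, we regard play as continuing until the next limit stage with no new stones. Thus the final position is good.

In a secure position some winning set avoids the opponent's elements, since he might pass forever. Hence, in the final position, both factors of every $\Gamma_R$ have crossings with no red stone. The first cell of each crossing lies in $H$, which is blue and, by (P3), connected. So for every $R$ there is a path $N_R\subset D_R$, with no red stone, that joins a cell $a\in Q^+$ to a cell $b\in Q^-$ with $|a|,|b|>R-1$.

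**Red has no winning path.** Suppose $(w_j)_{j\in\mathbb Z}$ is one. Choose $j_0$ such that $w_j\in\operatorname{int}Q$ and $w_{-j}\in\operatorname{int}(-Q)$ for all $j\ge j_0$. Choose $R\ge\rho+2$ with $|w_j|<R-1$ for all $|j|\le j_0$.

Follow the red curve from $w_0$ in both directions until it first meets the circle $\partial D_R$. This gives a curve in $D_R$ with one endpoint in $\operatorname{int}Q$ and the other in $\operatorname{int}(-Q)$.

Extend $N_R$ radially from $a$ and $b$ to the same circle. The endpoints of the two curves alternate, so the curves meet by (P2). The radial extensions lie in $(Q^+\cup Q^-)\setminus D_{R-1}$, which the red curve avoids. The red curve therefore meets $N_R$ itself. By (P1), $N_R$ contains a red cell, a contradiction. ∎

## 5. Proof of Theorem B

Theorem B is the case $n=1$ of the following proposition.

**Proposition 4.** *Let $C$ have angle less than $120^\circ$. For every system modelled on $C$ and every integer $r\ge1$, there is an $r$-arena with handicap at most $k(C,n)$.*

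*Proof.* In case (I) there is nothing to prove, so assume (II). We construct an arena for the cone $p+C$, and may take $p=0$. Blue will occupy a disc far out on the bisector and escape from it in the two copies of $C$ rotated by $\pm120^\circ$.

Let $\zeta=e^{2\pi i/3}$. Rotate the coordinates so that
$$C=\{te^{i\varphi}:t\ge0,\ |\varphi|\le\alpha\},\qquad 0<\alpha<\pi/3.$$
The lattice is still invariant under multiplication by $\zeta$. Put $\delta=\pi/3-\alpha$ and $c=\sin\delta>0$.

A nonzero $v\in\zeta C$ has argument in $[\pi/3+\delta,\pi-\delta]$, and $e^{-i\alpha}v$ has argument in $[2\delta,2\pi/3]$. Both intervals lie in $[\delta,\pi-\delta]$. Consequently, for $v\in\zeta C$ and real $L>0$,
$$\operatorname{Im}v\ge c|v|,\qquad |L+v|\ge cL,\qquad \operatorname{Im}(e^{-i\alpha}v)\ge c|v|.\tag{1}$$

Choose $L$ so large that
$$cL-(\rho+2)>\max\left\{r,\ \frac{\rho+2}{\sin\alpha}\right\}.\tag{2}$$
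Choose $z\in\Lambda$ with $|z-L|\le1$. Since $L\sin\alpha>1$, the cell $z$ lies in the interior of $C$. Choose an integer $R\ge\rho+2$ with $c(R-1)>|z|$, and put
$$H=\Lambda\cap(z+D_{\rho+1}),\qquad A^\pm=z+\zeta^{\pm1}A_C(\rho,R).$$
Then $|H|\le k(C,n)$.

The sets $A^+$ and $A^-$ lie strictly on opposite sides of the horizontal line through $z$, so they are disjoint. By (II), Blue can start with $H$, move second on the board $H\cup A^+\cup A^-$, and obtain a set $X$ that contains $H$ and a crossing of each of $A^\pm$. We claim that $X\cap C$ is an $r$-barrier for $C$.

The set $H$ is connected and contains the first cell of the crossing of $A^+$. Hence $X$ contains a path $P^+$ in $H\cup A^+$ from $z$ to a cell $z+v$ with $v\in\zeta C$ and $|v|>R-1$. The set $H\cup A^+$, and therefore the curve $P^+$, lies in the convex set
$$U=L+\zeta C+D_{\rho+2}.$$
By (1), every $w\in U$ satisfies
$$|w|\ge cL-(\rho+2),\qquad \operatorname{Im}w\ge-(\rho+2).$$
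By (2), $U$ misses $D_r$. It also misses the lower side of $C$, on which $\operatorname{Im}w=-|w|\sin\alpha$.

The endpoint of $P^+$ lies outside $C$, because
$$\operatorname{Im}\bigl(e^{-i\alpha}(z+v)\bigr)\ge c(R-1)-|z|>0.$$
Thus $P^+$, followed until it first meets $\partial C$, joins $z$ to the upper side of $C$ within $C\setminus D_r$.

The complex-conjugate estimates show that $A^-$ misses $D_r$. They also give a path $P^-\subset X$ whose initial portion joins $z$ to the lower side within $C\setminus D_r$. Together these portions form a curve $\gamma\subset C\setminus D_r$ joining the two sides of $C$.

Now consider a ray in $C$ starting in $D_r$. Its curve lies in $C$, by convexity, and is unbounded. Apply (P2) in a sector $C\cap\{r\le|w|\le S\}$ with $S>\max_{w\in\gamma}|w|$. This shows that the ray meets $\gamma$. By (P1), it shares a cell with $P^+$ or $P^-$, and this cell belongs to $X\cap C$. This proves the claim.

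Take the board $(H\cup A^+\cup A^-)\cap C$, with the $r$-barriers it contains as winning sets. This board misses $D_r$. By Lemma 1(c), it is an $r$-arena with handicap at most $|H|$. ∎

## 6. Proof of Theorem C

Since the handicap in Proposition 4 is bounded, Blue can assemble it gradually by working on many arenas at once. Call a board *clean* if it contains no red stone.

**Lemma 5.** *Let $k\ge1$. Suppose $A_1,A_2,\dots$ are pairwise disjoint clean boards and $H_i\subset A_i$ with $|H_i|\le k$. Under the rules of Theorem C, starting at any finite turn, Blue can reach in finitely many turns a position in which Red is to move and, for some $i$, she owns $H_i$ and $A_i$ is clean.*

*Proof.* We first find consecutive nonempty intervals $J_1,\dots,J_k$ of future turns such that $|J_k|=1$ and
$$|E\cap J_j|\ge(2n+1)|J_{j+1}|\qquad(1\le j<k).\tag{3}$$

Ampleness with $\eta=1/(2k)$ shows that $|E\cap I|^k/|I|^{k-1}$ is unbounded over intervals $I$. It remains unbounded over intervals of future turns, because deleting the past removes only a fixed number of elements. Choose such an interval $I=(a,a+N]$ whose density $\varepsilon=|E\cap I|/N$ satisfies
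$$\varepsilon^kN\ge2(4n+5)^{k-1}.\tag{4}$$

Let the integer $\tau\in[a,a+N]$ maximize $|E\cap(a,t]|-\varepsilon(t-a)/2$. Comparison with $t=a+N$ gives $\tau-a\ge\varepsilon N/2$. Comparison with $t=\tau-s$ gives
$$|E\cap(\tau-s,\tau]|\ge\varepsilon s/2\qquad\text{for integers }0\le s\le\tau-a.\tag{5}$$

Put $M=\lceil(4n+4)/\varepsilon\rceil\le(4n+5)/\varepsilon$. Let $s_j=M^{k-j}$ for $1\le j\le k$, and let $s_{k+1}=0$. By (4), $s_1\le\varepsilon N/2\le\tau-a$. Define
$$J_j=(\tau-s_j,\ \tau-s_{j+1}].$$
Then $J_k=\{\tau\}$. For $j<k$, (5) yields
$$|E\cap J_j|\ge\varepsilon s_j/2-s_{j+1}\ge(2n+1)s_{j+1},$$
which proves (3).

To *promote* $A_i$ means to occupy one more cell of $H_i$, or to waste a stone if $H_i$ is already blue. Blue waits until $J_1$ begins. Let $\mathcal S_0$ be the infinite family of boards that are clean at that time.

During $J_j$, she uses each of her stones to promote a different clean member of $\mathcal S_{j-1}$. For $j<k$, let $\mathcal S_j$ consist of the boards promoted during $J_j$ that are still clean when $J_{j+1}$ begins.

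During $J_j$ she has $n|J_j|+|E\cap J_j|\le(n+1)|J_j|$ stones. Red's replies spoil at most $n|J_j|$ boards, because the boards are disjoint. So if $|\mathcal S_{j-1}|\ge(2n+1)|J_j|$, she does not run out of boards, and for $j<k$ we get $|\mathcal S_j|\ge|E\cap J_j|$. By (3) and induction, she can carry out every phase. On turn $\tau$ she promotes a clean board for the $k$-th time, as required. ∎

*Proof of Theorem C.* Let $\mathcal C$ be a system modelled on a cone $C$ of angle less than $120^\circ$, and suppose its cones contain finitely many red stones. Fix a finite time and a number $r$.

Proposition 4 gives $r_i$-arenas with handicap at most $k(C,n)$, where $r\le r_1<r_2<\cdots$. Their boards are finite, so we may choose the $r_i$ successively to make the boards clean and pairwise disjoint. By Lemma 5, Blue reaches a secure position in one of them. She then wins it in finitely many turns. Thus:

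> At any finite time and for any $r$, Blue can obtain an $r$-barrier for a member of $\mathcal C$ in finitely many further turns.

For part 1, pass to smaller quadrants so that their apexes are cells and, if there are two, so that they are disjoint. If $n=1$ and the available quadrant is a translate of $-Q$, first apply $w\mapsto-w$. Blue obtains barriers with $r\to\infty$, and Red does not win, as in Observation 2.

For part 2, consider the countably many cones with apex $0$, angle less than $120^\circ$, and boundary directions that are rational multiples of $\pi$. Blue enumerates the pairs $(C,r)$, with $C$ such a cone and $r$ a positive integer, and builds an $r$-barrier for $C$ for each pair in turn. None of these cones then contains a red ray. Any ray in any cone of angle less than $120^\circ$ has a tail in one of them. ∎

## 7. Proof of Theorem D

After a lattice translation, assume that $Q$ contains finitely many red stones. Put $g(t)=f(t/2)/2$. Both coordinates tend to infinity along any ray in a translate of $Q_f$, and such a ray has a tail in $Q_g$. It therefore suffices to exclude red rays in $Q_g$.

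At any finite time, take $r$ so large that all red stones in $Q$ lie in $D_r$. Choose successively

* the height $h>r$ of a row of $\Lambda$;
* an integer $m\ge1$ with $g(m)>h$;
* a number $T>h$ with $g(T)>2m$.

The board $A=\Lambda\cap([0,2m]\times[h,T])$ is clean. Let $\mathcal F$ consist of the subsets of $A$ that contain a path from a cell with $y=h$ and $x<m$ to a cell with $x>2m-1$. The reflection $\sigma(x,y)=(2m-x,y)$ preserves $A$.

Every member of $\mathcal F$ meets every member of $\sigma\mathcal F$. To see this, take a defining path in each. Extend the first horizontally to the right side of the rectangle and the second horizontally to the left side. The resulting curves either share an endpoint or have alternating endpoints, so they meet. Apart from their initial cells, the two extensions lie in the interiors of distinct lattice edges that leave the rectangle. They therefore create no intersection, and the original paths share a cell by (P1).

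If $(A,\mathcal F)$ were secure, then so would be $(A,\sigma\mathcal F)$, contrary to Lemma 1(b). By Lemma 1(a), the dual of $(A,\mathcal F)$ has handicap at most $n$. Blue can therefore occupy, in finitely many ordinary turns, a set that meets every member of $\mathcal F$.

This set meets every ray in $Q_g$ starting in $D_r$. Indeed, both coordinates tend to infinity along such a ray, so it has a last cell with $y<h$. The next cell has $y=h$, and it has $x<m$ because $g(x)\le h<g(m)$. Follow the ray from there to its first cell with $x>2m-1$. On this portion we have $0\le x\le2m$ and $y\ge h$. We also have $y<T$, because $g(y)\le x<g(T)$. The portion therefore lies in $A$ and belongs to $\mathcal F$.

Blue repeats this construction with $r\to\infty$. ∎

## 8. The remaining gap

For ordinary Hex, Proposition 4 gives $r$-arenas in $Q$ with bounded handicap. The hypothesis of [HL] corresponds to handicap $1$. For standard play of length $\omega$, handicap $2$ would already imply the finite advantage conjecture.

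To see this, suppose that for every $r$ there is an $r$-arena in $Q$ with handicap at most $2$. Blue repeatedly chooses a new clean arena, with increasing $r$, and occupies its first handicap cell. If Red replies inside the arena, she abandons it. Otherwise she completes the handicap set and wins the arena. If she wins infinitely many arenas, Observation 2 applies. If she wins only finitely many, then all but finitely many red stones lie in $Q$, so there is no red ray in $-Q$. In either case she holds.

I do not know whether handicap $2$ always suffices.

## References

**[CE]** V. Chvátal and P. Erdős, *Biased positional games*, Annals of Discrete Mathematics 2 (1978), 221–229.

**[DF]** A. N. Day and V. Falgas-Ravry, *Maker–Breaker percolation games II: Escaping to infinity*, Journal of Combinatorial Theory, Series B 151 (2021), 482–508. arXiv:1907.00210.

**[HL]** J. D. Hamkins and D. Leonessi, *Infinite Hex is a draw*, Integers 23 (2023), Paper G6. arXiv:2201.06475.

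**[T]** I. Törmä, *Infinite Hex is arithmetic*, arXiv:2310.08112 (2023).
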